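\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\G{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cI{{\mathcal I}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\fa{{\mathfrak a}}
\def\fj{{\mathfrak j}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
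\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Fitt}{Fitt}
\def\hvol{\widehat{\vol}}

\begin{document}

\title[Stringy Hodge numbers and local volumes]
{Stringy Hodge numbers and local volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a finiteness theorem for the stringy Hodge numbers of
log-terminal singularities in every dimension. If the local volume is
bounded from below, then the local stringy $E$-function takes only
finitely many values up to any prescribed order. Under the same
assumption, the fibers of all projective crepant resolutions and of all
$\Q$-factorial terminalizations form a bounded family. The
singularities themselves do not form a bounded family. The proofs
combine integration over arcs with the stable degeneration of a
singularity to a cone.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex variety of dimension $n$ with log-terminal
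singularities, and let $x\in X$ be a closed point. Take a log
resolution $\rho\colon X'\to X$ with exceptional divisors
$D_1,\dots,D_s$, and write $K_{X'}=\rho^*K_X+\sum a_jD_j$. For
$J\subset\{1,\dots,s\}$, let $D_J^\circ$ be the set of points of $X'$
which lie on $D_j$ exactly when $j\in J$. The contribution of $x$ to
Batyrev's stringy $E$-function is
\[
 E_{st}(X,x)=\sum_J E\bigl(D_J^\circ\cap\rho^{-1}(x);u,v\bigr)
 \prod_{j\in J}\frac{uv-1}{(uv)^{a_j+1}-1}.
\]
We expand it in descending powers of $uv$ and define the
\emph{local stringy Hodge numbers} by
\[
 E_{st}(X,x)=\sum_{i,j\in\Q,\ i-j\in\Z}
 (-1)^{i-j}\,h^{i,j}_{st}(X,x)\,u^iv^j .
\]
Let $\hvol(x,X)>0$ be the local volume of Chi Li (see \S4). We show
that a lower bound for this one number controls every local stringy
Hodge number.

\begin{thm}\label{MainA}
Fix $n\ge1$, $\eps>0$ and $N\ge0$. As $x\in X$ runs over all
$n$-dimensional log-terminal singularities with $\hvol(x,X)\ge\eps$,
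there are only finitely many possibilities for the collection
\[
 \bigl(h^{i,j}_{st}(X,x)\bigr)_{i+j\ge -N}.
\]
In particular, only finitely many polynomials occur as $E_{st}(X,x)$.
\end{thm}

If $f\colon Y\to X$ is a crepant resolution, then $E_{st}(X,x)$ is the
$E$-function of $f^{-1}(x)$. This fiber may be singular, so its
$E$-function need not determine its Betti numbers. Our second theorem
bounds the fiber itself. We call a projective birational morphism
$f\colon Y\to X$ a \emph{subcrepant model} if $Y$ is normal and every
$f$-exceptional divisor has discrepancy $\le0$. Projective crepant
resolutions, projective small modifications and $\Q$-factorial
terminalizations are examples.

\begin{thm}\label{MainB}
For $n\ge1$ and $\eps>0$ there is an integer $M$ with the following
property. Let $x\in X$ be an $n$-dimensional log-terminal singularity
with $\hvol(x,X)\ge\eps$, and let $f\colon Y\to X$ be a subcrepant
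model. Then the scheme $f^{-1}(x)$ is isomorphic to a closed subscheme
of $\PP^M$ defined by equations of degree at most $M$.
\end{thm}

We explain the motivation. Stringy Hodge numbers were introduced to
state mirror symmetry for singular Calabi--Yau varieties
(\cite{Bat98}). They are well defined by motivic integration, and Ito
gave an arithmetic proof of this fact by $p$-adic integration and
$p$-adic Hodge theory (\cite{Ito}). Much less is known about the values
which they take. They can be negative even when the stringy
$E$-function of a projective variety is a polynomial (\cite{SU}). A
basic question is whether Calabi--Yau varieties of a fixed dimension
have only finitely many Hodge diamonds. For smooth varieties, Kai Xu
recently bounded the numbers $h^{p,1}$ in every dimension, and all
Betti numbers in dimension at most four (\cite{KXu}). His argument
controls cohomology outside a closed subset of codimension two. It
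does not bound the classes supported on that subset, such as those
which come from the exceptional locus of a small contraction.

Theorems \ref{MainA} and \ref{MainB} answer the local form of this
question, in all dimensions and all degrees. We do not settle the
global question. For that one would also have to control the number
and the geometry of the singular strata.

The model for the local statement is the McKay correspondence. For a
finite subgroup $G\subset \mathrm{SL}_n(\C)$, the local volume of
$\C^n/G$ at the origin is $n^n/|G|$, and the local stringy Hodge
numbers count conjugacy classes of $G$ (\cite{Bat99}). In this case
Theorem \ref{MainA} reflects the fact that there are finitely many
groups of bounded order. In general there is no such explanation,
because a lower bound for the local volume does not bound the
singularity. For instance, the threefolds $xy+z^2+w^m=0$ all have local
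volume at least $27/2$. They have unbounded Milnor numbers and
infinitely many different stringy $E$-functions (Example \ref{Sharp}).
So the truncation in Theorem \ref{MainA} is necessary, and the theorem
cannot be proved by resolving the singularities in one family of finite
type.

We now describe the closest earlier work. By a theorem which Xu and
Zhuang completed, every log-terminal singularity degenerates to a
K-semistable cone of the same local volume
(\cite{Blum},\cite{LX},\cite{CXu},\cite{XZ2}). They also proved that
such cones form a bounded family when the volume is bounded from below
(\cite{XZ3}). These two deep results are the main input of this paper.
Han, Qi and Zhuang used local volumes to show that, in a minimal model
program of general type, the minimal log discrepancies take finitely
many values and the fibers of the extremal contractions and flips are
bounded (\cite{HQZ}). The minimal log discrepancy is read off from the
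degree of $E_{st}(X,x)$, while Theorem \ref{MainA} concerns all of its
coefficients. Theorem \ref{MainB} is in the spirit of their result on
fibers. Its hypothesis involves only the point of the base, and the
relative Picard number is arbitrary.

Stringy invariants are not constant in a degeneration, and a crepant
resolution need not degenerate to a resolution. So the work lies in
passing from the cone back to the singularity. For Theorem
\ref{MainA}, we carry back a lower bound for the log canonical
threshold of the Jacobian ideal. We then show that, under such a bound,
each stringy Hodge number depends only on jets of bounded order
(Proposition \ref{Determinacy}). For Theorem \ref{MainB}, we degenerate
the model together with the singularity. We choose a bounded
polarization on the limit, and lift both the polarization and the
equations (\S5).

\section{Stringy Hodge numbers at a point}

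All varieties are over $\C$. For a variety $V$, we put
\[
 E(V)=E(V;u,v)=\sum_k(-1)^k\sum_{i,j}
 h^{i,j}\bigl(\Gr^W_{i+j}H^k_c(V,\Q)\bigr)u^iv^j .
\]
This polynomial has total degree at most $2\dim V$. It is additive for
decompositions into locally closed subsets, so it is defined for
constructible sets. It is multiplicative for products. It is also
preserved by constructible bijections, because in characteristic $0$
these are piecewise isomorphisms.

\begin{lem}\label{Families}
Let $S$ be a variety and let $C\subset S\times\A^k$ be a constructible
set. Then $E(C_s)$ takes finitely many values as $s$ runs over $S(\C)$.
\end{lem}

\begin{proof}
By additivity we may assume that $C$ is locally closed. The sheaves
$R^ip_!\Q$ for the projection $p\colon C\to S$ are constructible. Hence
the compactly supported Betti numbers of the fibers are bounded. So
both the degree and the coefficients of $E(C_s)\in\Z[u,v]$ are bounded.
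\end{proof}

Let $x\in X$ and $\rho$ be as in the introduction. The function
$E_{st}(X,x)$ does not depend on $\rho$, by the change of variables
formula of motivic integration (\cite{Bat98},\cite{DL}). For
$\nu=(\nu_1,\dots,\nu_s)\in\Z_{\ge0}^s$, we put
\[
 J(\nu)=\{j\mid \nu_j>0\},\qquad A(\nu)=\sum_j\nu_j(a_j+1),
\]
\[
 T_\nu=E\bigl(D^\circ_{J(\nu)}\cap\rho^{-1}(x)\bigr)\,
 (uv-1)^{|J(\nu)|}\,(uv)^{-A(\nu)} .
\]
Expanding the geometric series gives
\begin{equation}\label{Expansion}
 E_{st}(X,x)=\sum_\nu T_\nu,\qquad \deg T_\nu\le 2n-2A(\nu).
\end{equation}
Here $\deg$ is the total degree in $u,v$. The inequality holds because
$\dim D_J^\circ\le n-|J|$.

We record two consequences of the main theorems.

\begin{cor}
Fix $n$, $\eps>0$ and a nonzero polynomial $Q$ in one variable. Among
$n$-dimensional log-terminal singularities of local volume at least
$\eps$, there are only finitely many functions $E_{st}(X,x)$ such that
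$Q(uv)E_{st}(X,x)$ is a polynomial.
\end{cor}

\begin{proof}
This polynomial is determined by the terms of $E_{st}(X,x)$ of degree
at least $-2\deg Q$. Apply Theorem \ref{MainA}.
\end{proof}

\begin{cor}
Fix $n$ and $\eps>0$. Let $f\colon Y\to X$ run over the projective
crepant resolutions of $n$-dimensional varieties, and let $x\in X$
satisfy $\hvol(x,X)\ge\eps$. Then the fibers $f^{-1}(x)$ have finitely
many homeomorphism types. In particular, they have finitely many
integral cohomology rings and finitely many collections of mixed Hodge
numbers.
\end{cor}

\begin{proof}
By Theorem \ref{MainB}, they are fibers of one projective morphism of
schemes of finite type. Such a morphism is topologically locally
trivial over the strata of a finite stratification (\cite{Ver}).
\end{proof}

\begin{ex}\label{Sharp}
The surface singularity $A_k$ has local volume $4/(k+1)$ and
$E_{st}=1+k\,uv$. So the bounds must depend on $\eps$.

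The threefold $xy+z^2+w^{2k+1}=0$ degenerates to the product of the
surface singularity $A_1$ with a line. By lower semicontinuity
(\cite{BL}), its local volume is at least $27/2$. Its local stringy
Euler number, which is the value of $E_{st}$ at $u=v=1$, is
$2-3/(2k+3)$ (\cite{DR}). So the untruncated functions in Theorem
\ref{MainA} form an infinite set already for $n=3$.
\end{ex}

\section{Integration over arcs}

In this section we bound local stringy Hodge numbers in terms of three
elementary invariants of the singularity.

\subsection{Setup}

Let $x\in X$ be a log-terminal singularity of dimension $n$. Let $e>n$
be an integer which is at least the embedding dimension at $x$. By a
general projection, we identify the germ $x\in X$ with the germ at the
origin of a subvariety of $\A^e$. Let $z_1,\dots,z_e$ be the
coordinates, let $(P,\fm)$ be the local ring of $\A^e$ at the origin,
and write $\cO_{X,x}=P/I$. Put $c=e-n$.

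Let $r\ge1$ be an integer such that $rK_X$ is Cartier at $x$. We use
two ideals of $\cO_{X,x}$. The \emph{Jacobian ideal} is
$\fj=\Fitt_n(\Omega^1_X)$. It is generated by the $c\times c$ minors of
the Jacobian matrix of a set of generators of $I$. The \emph{Nash
ideal} $\fn$ is defined by
\[
 \operatorname{Im}\bigl((\Omega^n_X)^{\otimes r}\to\cO_X(rK_X)\bigr)
 =\fn\cdot\cO_X(rK_X).
\]
Both ideals are trivial on the smooth locus. We use the same letters
for their preimages in $P$.

An element $\gamma\in(t\C[[t]])^e$ defines a homomorphism
$P\to\C[[t]]$. For an ideal $\fa\subset P$, let $\ord_\gamma\fa$ be the
least order of vanishing of an element of its image. The arcs on $X$
through $x$ are the $\gamma$ with $\ord_\gamma I=\infty$. We write
$\pi_m$ for reduction modulo $t^{m+1}$.

\subsection{Lifting of jets}

The next two lemmas follow Denef--Loeser and Ein--Musta\c t\u a
(\cite{DL}, \S4, and \cite{EM}). We include proofs because we need
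constants which do not depend on $X$.

\begin{lem}\label{Linkage}
Let $f_1,\dots,f_c\in I$ be a regular sequence, let
$I'=(f_1,\dots,f_c)$, and put
$\delta=\det(\partial f_i/\partial z_j)_{1\le i\le c,\ n<j\le e}$. Then
\[
 \delta\in(I':I)+I\qquad\text{and}\qquad \delta^r\in\fn .
\]
\end{lem}

\begin{proof}
We may assume that $\delta\notin I$. The dualizing module of the
complete intersection $P/I'$ is free. It has a generator $\theta$ which
equals $dz_1\wedge\dots\wedge dz_n/\delta$ at the generic point of $X$.
By duality, the dualizing module of $P/I$ is $((I':I)/I')\,\theta$.
Since $X$ is normal, this module consists of the $n$-forms which are
regular on the smooth locus. So it contains
$dz_1\wedge\dots\wedge dz_n$, which proves the first assertion.

The same description shows that $\omega_X\subset\cO_X\theta$ on the
smooth locus. By normality, a local generator of $\cO_X(rK_X)$ has the
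form $b\,\theta^{\otimes r}$ with $b\in\cO_{X,x}$. The form
$(dz_1\wedge\dots\wedge dz_n)^{\otimes r}$ is $\delta^r/b$ times this
generator. Hence $\delta^r/b\in\fn$, and so $\delta^r\in\fn$.
\end{proof}

Suppose that $\ord_\gamma\fj=k<\ord_\gamma I$. Then some $c\times c$
minor of the Jacobian matrix has order $k$ along $\gamma$. We say that
the $n$ coordinates which do not correspond to the columns of this
minor are \emph{adapted to $\gamma$}. Suppose that they are
$z_1,\dots,z_n$. Let $f_1,\dots,f_c$ be general $\C$-linear
combinations of the generators of $I$. They form a regular sequence,
and the Cauchy--Binet formula gives $\ord_\gamma\delta=k$. In
particular, Lemma \ref{Linkage} gives
\begin{equation}\label{NashBound}
 \ord_\gamma\fn\le r\ord_\gamma\fj
\end{equation}
for every arc $\gamma$ on $X$ through $x$.

\begin{lem}\label{Hensel}
Let $m\ge k\ge0$. Let $\gamma\in(t\C[[t]])^e$ satisfy
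$\ord_\gamma\fj=k$ and $\ord_\gamma I\ge m+k+1$. Assume that
$z_1,\dots,z_n$ are adapted to $\gamma$. Then for each
$y'\in\C[[t]]^n$ there is a unique $y''\in\C[[t]]^c$ such that
$\gamma+t^{m+1}(y',y'')$ is an arc on $X$. Moreover, $y''$ modulo $t$
depends only on $y'$ modulo $t$.
\end{lem}

\begin{proof}
Choose $f=(f_1,\dots,f_c)$ as above. Put $y=(y',y'')$ and
$\gamma'=\gamma+t^{m+1}y$. Taylor expansion gives
\[
 f(\gamma')=f(\gamma)+t^{m+1}Df(\gamma)\,y+t^{2m+2}Q(y),
\]
where the entries of $Q$ lie in $\C[y][[t]]$. Multiply by the adjugate
of the last $c$ columns of $Df(\gamma)$, and divide by
$t^{m+1}\delta(\gamma)$. The equation $f(\gamma')=0$ becomes
\[
 y''=b+By'+t^{m+1-k}Q_1(y),
\]
where the entries of $Q_1$ again lie in $\C[y][[t]]$. The vector $b$
has entries in $\C[[t]]$ because $\ord_\gamma I\ge m+k+1$. The same
holds for the matrix $B$, since up to sign its entries are quotients of
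maximal minors of $Df(\gamma)$ by $\delta(\gamma)$. As $m+1-k\ge1$,
successive approximation gives a unique solution $y''$, and
$y''\equiv b+By'$ modulo $t$.

It remains to show that $\gamma'$ lies on $X$. By Lemma \ref{Linkage},
write $\delta=g+h$ with $gI\subset I'$ and $h\in I$. We have
$\gamma'\equiv\gamma$ modulo $t^{m+1}$ and $m\ge k$. So
$\delta(\gamma')$ has order $k$, while $h(\gamma')$ has order greater
than $k$. Hence $g(\gamma')\ne0$. Since $gI$ vanishes along $\gamma'$,
so does $I$.
\end{proof}

\subsection{Computation of some volumes}

For $k,l\ge0$, let $C_{k,l}$ be the set of arcs $\gamma$ on $X$ through
$x$ with $\ord_\gamma\fj=k$ and $\ord_\gamma\fn=l$. It is empty for
$l>rk$ by \eqref{NashBound}. Its volume is
\[
 \mu(C_{k,l})=\lim_{m\to\infty}E\bigl(\pi_m(C_{k,l})\bigr)(uv)^{-mn}.
\]

\begin{lem}\label{FiniteVolumes}
For fixed $n,e,r,k,l$, there are only finitely many possibilities for
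$\mu(C_{k,l})$.
\end{lem}

\begin{proof}
We may assume that $l\le rk$. Let $m\ge rk$. The conditions
$\ord_\gamma\fj=k$ and $\ord_\gamma\fn=l$ depend only on
$\pi_m(\gamma)$. So by Lemma \ref{Hensel}, $\pi_m(C_{k,l})$ is the
image under $\pi_m$ of the set
\begin{equation}\label{Jets}
 \left\{\gamma\in\bigl(t\C[t]/(t^{m+k+1})\bigr)^e \ \middle|\
 \begin{array}{l}
 \ord_\gamma I\ge m+k+1,\\
 \ord_\gamma\fj=k,\ \ord_\gamma\fn=l
 \end{array}\right\}.
\end{equation}
In particular, it is constructible.

Divide $\pi_m(C_{k,l})$ into constructible pieces $S$, on each of which
a fixed set of $n$ coordinates is adapted. Send an $(m+1)$-jet over $S$
to its $m$-jet together with the coefficients of $t^{m+1}$ in these
coordinates. By Lemma \ref{Hensel}, this is a bijection from the part
of $\pi_{m+1}(C_{k,l})$ over $S$ onto $S\times\A^n$. Hence the sequence
which defines $\mu(C_{k,l})$ is constant for $m\ge rk$.

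Now take $m=rk$. The set \eqref{Jets} depends only on the images of
$I,\fj,\fn$ in the finite dimensional vector space $P/\fm^{m+k+1}$.
Each image is spanned by $\dim_\C P/\fm^{m+k+1}$ vectors. We regard
these vectors as parameters. Then all the sets $\pi_m(C_{k,l})$ are
fibers of one constructible family, which depends only on $e,r,k,l$. We
conclude by Lemma \ref{Families}.
\end{proof}

For a divisor $D$ over $X$, let $A_X(D)$ be its log discrepancy.

\begin{prop}\label{Determinacy}
Fix integers $n,e,r$ and real numbers $\lambda>0$, $N\ge0$. Consider
the $n$-dimensional log-terminal singularities $x\in X$ such that
\begin{enumerate}
\item the embedding dimension at $x$ is at most $e$,
\item $rK_X$ is Cartier at $x$,
\item $A_X(D)\ge\lambda\ord_D(\fj)$ for every divisor $D$ over $X$
whose center contains $x$.
\end{enumerate}
Then there are only finitely many possibilities for the part of
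$E_{st}(X,x)$ of degree at least $-N$.
\end{prop}

\begin{proof}
We may assume that $e>n$. After shrinking $X$, choose a log resolution
$\rho$ which is an isomorphism over the smooth locus and makes $\fj$
and $\fn$ invertible. Put
\[
 k(\nu)=\sum_j\nu_j\ord_{D_j}(\fj),\qquad
 l(\nu)=\sum_j\nu_j\ord_{D_j}(\fn).
\]
Consider the arcs on $X'$ with origin in $\rho^{-1}(x)$ and with
contact order $\nu_j$ along each $D_j$. They form a set of volume
\[
 E\bigl(D^\circ_{J(\nu)}\cap\rho^{-1}(x)\bigr)
 (uv-1)^{|J(\nu)|}(uv)^{-\sum\nu_j},
\]
and they map to $C_{k(\nu),l(\nu)}$. By the definition of $\fn$, the
image of $\rho^*\Omega^n_X$ in $\Omega^n_{X'}$ vanishes along these
arcs to order $\sum\nu_ja_j+l(\nu)/r$.

The change of variables formula (\cite{DL}, Lemma 3.3) says that
$\mu(C_{k,l})$ is the integral, over the preimage of $C_{k,l}$, of $uv$
raised to minus this order of vanishing. Therefore
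\[
 \sum_{k(\nu)=k,\ l(\nu)=l}T_\nu=(uv)^{l/r}\mu(C_{k,l}).
\]
If $T_\nu\ne0$, then $D_j$ meets $\rho^{-1}(x)$ for every
$j\in J(\nu)$. So condition (3) gives $A(\nu)\ge\lambda k(\nu)$. Put
$k_0=(n+N/2)/\lambda$. By \eqref{Expansion}, we have $\deg T_\nu<-N$
whenever $k(\nu)>k_0$. Hence $E_{st}(X,x)$ agrees in degrees $\ge-N$
with the finite sum
\[
 \sum_{0\le k\le k_0}\ \sum_{0\le l\le rk}(uv)^{l/r}\mu(C_{k,l}).
\]
By Lemma \ref{FiniteVolumes}, this sum takes finitely many values.
\end{proof}

\section{Local volumes}

In this section we deduce the three hypotheses of Proposition
\ref{Determinacy} from a lower bound for the local volume.

\subsection{Setup}

Let $x\in X=\Spec R$ be a log-terminal singularity of dimension $n$.
For a real valuation $w$ centered at $x$, put
\[
 \fa_k(w)=\{h\in R\mid w(h)\ge k\},\qquad
 \vol(w)=\lim_{k\to\infty}\frac{\dim_\C R/\fa_k(w)}{k^n/n!}.
\]

\begin{defn}[\cite{Li}]
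The \emph{local volume} of $x\in X$ is
\[
 \hvol(x,X)=\inf_w A_X(w)^n\vol(w),
\]
where $w$ runs over the valuations centered at $x$ whose log
discrepancy $A_X(w)$ is finite.
\end{defn}

For a divisorial valuation $w=\ord_D$ centered at $x$, we put
\[
 \cX=\Spec\bigoplus_{k\in\Z}\fa_k(w)\,\tau^{-k}
 \longrightarrow\A^1=\Spec\C[\tau].
\]
This morphism is flat. Over $\tau\ne0$ it is the product
$X\times\G_m$, and its fiber over $\tau=0$ is the cone
$X_0=\Spec\gr_wR$. The closure of $\{x\}\times\G_m$ is a section, which
meets $X_0$ at the vertex $o$.

\subsection{Degeneration to a bounded family of cones}

We use the following known results.

\begin{thm}[Xu--Zhuang]\label{XZ}
Fix $n$ and $\eps>0$. There is a flat morphism $\cZ\to B$ of reduced
schemes of finite type with a section $\sigma$, whose fibers are
log-terminal and whose relative canonical divisor is $\Q$-Cartier, with
the following property. Let $x\in X=\Spec R$ be an $n$-dimensional
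log-terminal singularity with $\hvol(x,X)\ge\eps$.
\begin{enumerate}
\item There is a divisorial valuation $w$ centered at $x$ such that
$\cX$ is of finite type and $(X_0,o)\cong(\cZ_b,\sigma(b))$ for some
$b\in B(\C)$.
\item The Cartier index of $K_X$ at $x$ is at most $n^n/\eps$.
\end{enumerate}
\end{thm}

We indicate the references. The infimum defining $\hvol(x,X)$ is
attained by a quasi-monomial valuation (\cite{Blum},\cite{CXu}). Its
graded ring is finitely generated, and defines a K-semistable cone of
the same local volume (\cite{XZ2},\cite{LX}). The same ring is the
graded ring of a nearby divisorial valuation (\cite{LX}, Lemma 2.10).
These cones form a bounded family by the main theorem of \cite{XZ3}.
This gives (1). Assertion (2) follows from the finite degree formula of
\cite{XZ1}, applied to the index one cover.

\begin{lem}\label{Plt}
In the situation of Theorem \ref{XZ}, shrink $X$ so that $rK_X\sim0$
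for some $r\ge1$. Then $\cX$ is normal, $rK_\cX\sim0$, and the pair
$(\cX,X_0)$ is plt.
\end{lem}

\begin{proof}
Shrinking $X$ does not change $\gr_wR$. The Cartier divisor $X_0$ and
its complement $X\times\G_m$ are normal, so $\cX$ is normal. The
divisor $rK_\cX$ is trivial on $X\times\G_m$, and $X_0$ is a principal
prime divisor. Hence $rK_\cX\sim0$. The last assertion is inversion of
adjunction (\cite{KM}, Theorem 5.50).
\end{proof}

\subsection{Uniform bounds}

\begin{prop}\label{Uniform}
For $n$ and $\eps>0$, there are $e,r$ and $\lambda>0$ such that every
$n$-dimensional log-terminal singularity with $\hvol(x,X)\ge\eps$
satisfies conditions (1), (2), (3) of Proposition \ref{Determinacy}.
\end{prop}

\begin{proof}
By Theorem \ref{XZ} (2), we can take $r=\lfloor n^n/\eps\rfloor!$.

The rank of $\Omega^1_{\cZ/B}$ at the points $\sigma(b)$ is bounded by
some $e$. The rank of $\Omega^1_{\cX/\A^1}$ is upper semicontinuous
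along the closure of $\{x\}\times\G_m$. So the embedding dimension of
$x\in X$ is at most that of $o\in X_0$, hence at most $e$.

Next, there is $\lambda>0$ with the following property. For every $b$,
the Jacobian ideal of $\cZ_b$ contains a nonzero function $h_b$ such
that $(\cZ_b,\lambda\operatorname{div}h_b)$ is klt near $\sigma(b)$.
Indeed, over a suitable nonempty open subset of $B$ we can take one
function in $\Fitt_n(\Omega^1_{\cZ/B})$ which is nonzero on every
fiber, together with a simultaneous log resolution of its divisor. The
assertion follows by Noetherian induction on $B$.

Fitting ideals commute with base change. So, near $o$, the function
$h_b$ lifts to a function $h$ in $\Fitt_n(\Omega^1_{\cX/\A^1})$. By
inversion of adjunction, the pair
$(\cX,X_0+\lambda\operatorname{div}h)$ is plt on a neighborhood $U$ of
$o$. This neighborhood contains $(x,\tau)$ for general $\tau$.

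Let $D$ be a divisor over $X$ whose center contains $x$. Then the
center of $D\times\G_m$ meets $U\setminus X_0$. On $X\times\G_m$ the
relative Fitting ideal is the pullback of $\fj$. Therefore
\[
 A_X(D)=A_\cX(D\times\G_m)\ge\lambda\ord_{D\times\G_m}(h)
 \ge\lambda\ord_D(\fj). \qedhere
\]
\end{proof}

\section{Subcrepant models in families}

\subsection{Setup}

Let $g\colon W\to Z$ be a subcrepant model of a log-terminal variety.
Then $K_W+\Gamma=g^*K_Z$ with $\Gamma\ge0$, and $(W,\Gamma)$ is klt.
The Kawamata--Viehweg vanishing theorem gives
\begin{equation}\label{KV}
 R^ig_*A=0\qquad(i>0)
\end{equation}
for every $g$-nef line bundle $A$, including $A=\cO_W$.

We need the following consequences of \cite{BCHM} (Theorem 1.2 and
Corollaries 1.1.5, 1.3.2, 1.4.3). Here $Z$ is affine and log-terminal.
\begin{enumerate}
\item[(a)] Any set of exceptional divisors over $Z$ of discrepancy
$\le0$ is the set of exceptional divisors of a $\Q$-factorial
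subcrepant model $h\colon T\to Z$.
\item[(b)] Such a model $T$ is a Mori dream space over $Z$. Thus every
$\Q$-divisor $D$ on $T$ has an \emph{ample model}
$\operatorname{Proj}_Z\bigoplus_j h_*\cO_T(\lfloor jD\rfloor)$, and
only finitely many ample models occur. If $W$ is the ample model of
$D$, then on a common resolution of $T$ and $W$ the pullback of $D$ is
$\Q$-linearly equivalent to the pullback of an ample $\Q$-divisor on
$W$ plus an effective divisor which is exceptional over $W$. This
property characterizes the ample model.
\end{enumerate}

We also use the following standard description of line bundles near a
fiber. It was applied to deformations of flips and flops in
\cite{KM92}.

\begin{lem}\label{Pic}
Let $g\colon W\to Z$ be a projective morphism with
$R^1g_*\cO_W=R^2g_*\cO_W=0$, and let $z\in Z$. Then the first Chern
class identifies the group of germs of analytic line bundles along
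$g^{-1}(z)$ with $H^2(g^{-1}(z),\Z)$.
\end{lem}

\begin{proof}
The exponential sequence gives $R^1g_*\cO_W^\times\cong R^2g_*\Z$ in
the analytic topology. Take the stalks at $z$.
\end{proof}

\subsection{Boundedness over a bounded base}

\begin{defn}
Let $g\colon W\to Z$ be a projective morphism and let $z\in Z$. A
\emph{presentation of type $(M,d)$ at $z$} is a closed embedding
$g^{-1}(U)\subset U\times\PP^M$ over an analytic neighborhood $U$ of
$z$ with the following two properties. The image is defined by
homogeneous equations of degree $d$ with coefficients in $\cO(U)$, and
the map
$\cO_U\otimes H^0(\PP^M,\cO(d))\to g_*\cO_{g^{-1}(U)}(d)$ is
surjective.
\end{defn}

The next lemma is a local version of a familiar argument for families
of Fano type varieties (compare \cite{HX}).

\begin{lem}\label{BoundedModels}
Let $\cZ\to B$ and $\sigma$ be as in Theorem \ref{XZ}. There is a
finite set of pairs $(M,d)$ such that, for every $b\in B(\C)$, every
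subcrepant model of $\cZ_b$ has a presentation of one of these types at
$\sigma(b)$.
\end{lem}

\begin{proof}
By Noetherian induction, it suffices to assume that $B$ is irreducible
and to treat the points of a dense open subset. We may therefore
replace $B$ by any variety which dominates it. We may also replace
$\cZ$ by an \'etale neighborhood of the section, since the conclusion
concerns analytic germs. In particular, we may assume that $B$ is
smooth and that $\cZ$ is affine and log-terminal.

Take a log resolution $\cV\to\cZ$ on which the exceptional divisors of
negative discrepancy are disjoint. After shrinking $B$, it restricts to
a log resolution of the same kind on each fiber. Then every divisor
over $\cZ_b$ of discrepancy $\le0$ is a divisor on $\cV_b$ (\cite{KM},
Proposition 2.36). Let $F_b$ be the fiber of $\cV_b$ over $\sigma(b)$.

We first arrange that there are divisors $L_1,\dots,L_q$ on $\cV$ whose
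classes span $H^2(F_b,\Q)$ for every $b$. Identify an algebraic closure
of $\C(B)$ with $\C$, and consider the geometric generic fiber, with
exceptional fiber $F$. Log-terminal singularities are rational. So by
Lemma \ref{Pic}, $H^2(F,\Q)$ is spanned by the classes of analytic line
bundles defined near $F$. By Grothendieck's existence theorem and Artin
approximation, their restrictions to $F$ are also restrictions of
algebraic line bundles defined over an \'etale neighborhood of the
marked point. We spread these out, after changing $B$ and $\cZ$ as
allowed above. After shrinking $B$, the groups $H^2(F_b,\Q_\ell)$ form
a lisse sheaf. The classes span its generic stalk, hence every stalk.

By (a), there is a $\Q$-factorial subcrepant model $\cT\to\cZ$ which
extracts all divisors of discrepancy $\le0$. Let $\cD_i$ be the
pushforward of $L_i$ to $\cT$. Let $\cW_1,\dots,\cW_p$ be the finitely
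many ample models in (b), and fix a common resolution of $\cV$, $\cT$
and all the $\cW_i$. We shrink $B$ so that the following hold.
\begin{itemize}
\item All these varieties are flat over $B$, with normal fibers which
are birational to $\cZ_b$.
\item For each of the finitely many birational contractions among them,
the exceptional divisors on a fiber are exactly the components of the
restrictions of the exceptional divisors.
\item The divisors $L_i$ and $\cD_i$ contain no fiber, and
$\cD_i|_{\cT_b}$ is the pushforward of $L_i|_{\cV_b}$.
\end{itemize}
Let $\cD$ be a $\Q$-linear combination of the $\cD_i$, with ample model
$\cW_i$. The decomposition in (b) restricts to each fiber. So
$(\cW_i)_b$ is the ample model of $\cD|_{\cT_b}$.

Now let $g\colon W\to\cZ_b$ be a subcrepant model, and let $A$ be a
$g$-ample Cartier divisor. Every divisor on $W$ is a divisor on
$\cT_b$. Pull $A$ back to a common resolution and push it forward to
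$\cT_b$. The multiples of the resulting divisor $D$ have the same
sections as the multiples of $A$. So $W$ is the ample model of $D$.

Let $D'$ be the strict transform of $D$ on $\cV_b$. There are
$m_i\in\Q$ such that $D'-\sum m_iL_i$ has class zero in $H^2(F_b,\Q)$.
By Lemma \ref{Pic}, a multiple of this divisor is analytically trivial
near $F_b$. By GAGA and faithful flatness, it is trivial over a Zariski
neighborhood of $\sigma(b)$. Over this neighborhood we get
$D\sim_\Q\sum m_i\cD_i|_{\cT_b}$. Hence $W$ is isomorphic there to one
of the $(\cW_i)_b$.

Finally, embed $\cW_i\subset\cZ\times\PP^{M_i}$, with ideal sheaf
$\cI_i$. Choose $d_i$ so that $\cI_i(d_i)$ is generated by global
sections and has no higher cohomology. The sheaf $\cI_i$ is flat over
the smooth variety $B$. So the Koszul complex of $b\in B$ shows that
its restriction to each fiber has the same two properties. This gives a
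presentation of $(\cW_i)_b$ of type $(M_i,d_i)$.
\end{proof}

\subsection{Lifting of presentations}

\begin{lem}\label{Lifting}
Let $G\colon\cY\to\cX$ be a subcrepant model of a log-terminal variety,
and let $\tau$ be a nonzero function on $\cX$. Let $X_0\subset\cX$ and
$Y_0\subset\cY$ be the schemes defined by $\tau=0$. Assume that $X_0$
is log-terminal, and that $g\colon Y_0\to X_0$ is a subcrepant model
with a presentation of type $(M,d)$ at a point $o$. Then for every
$y\in\cX$ sufficiently close to $o$, the fiber $G^{-1}(y)$ is
isomorphic to a subscheme of $\PP^M$ defined by equations of degree
$d$.
\end{lem}

\begin{proof}
We work over a small analytic neighborhood of $o$. The morphisms $G$
and $g$ have the same fiber over $o$. By \eqref{KV} and Lemma
\ref{Pic}, the line bundle $A=\cO_{Y_0}(1)$ therefore extends to a line
bundle $\cA$ on $\cY$.

Let $j\ge1$. We have $R^1g_*A^j=0$ by the analytic form of \eqref{KV}
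(\cite{Nak}). So multiplication by $\tau$ is surjective on the coherent
sheaf $R^1G_*\cA^j$. By Nakayama's lemma, this sheaf vanishes near $o$.
Hence
\begin{equation}\label{BaseChange}
 G_*\cA^j/\tau\,G_*\cA^j\cong g_*A^j .
\end{equation}
By the case $j=1$, the homogeneous coordinates lift to sections of
$\cA$. They define a morphism $\cY\to\cX\times\PP^M$ which is a closed
embedding on the fiber over $o$. So it is a closed embedding over a
neighborhood of $o$.

By \eqref{BaseChange} and Nakayama's lemma, the map
\[
 \cO_\cX\otimes H^0(\PP^M,\cO(d))\longrightarrow G_*\cA^d
\]
is surjective near $o$. Its target has no $\tau$-torsion. So its kernel
surjects onto the kernel of the corresponding map on $X_0$. In other
words, the equations of degree $d$ of $Y_0$ lift to equations of degree
$d$ which vanish on $\cY$.

Let $\cY'\supset\cY$ be the subspace defined by these lifts, and let
$\cI$ be the ideal of $\cY$ in $\cY'$. The two spaces agree modulo
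$\tau$, and $\tau$ is not a zero divisor on $\cY$. Hence $\cI=\tau\cI$,
so $\cI$ vanishes near the fiber over $o$. By properness, $\cY=\cY'$
over a neighborhood of $o$. The resulting analytic isomorphisms of
fibers are algebraic by GAGA.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{MainA}]
By Proposition \ref{Uniform}, all singularities in the theorem satisfy
the hypotheses of Proposition \ref{Determinacy} with the same $e,r$ and
$\lambda$. This gives the first assertion. If $E_{st}(X,x)$ is a
polynomial, then all its terms have degree $\ge0$. So the second
assertion is the case $N=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainB}]
Let $f\colon Y\to X$ be as in the theorem. We may assume that $X$ is
affine and $rK_X\sim0$. Let $\cX\to\A^1$ be the degeneration given by
Theorem \ref{XZ}. By Lemma \ref{Plt}, the pair $(\cX,X_0)$ is plt. In
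particular, $\cX$ is log-terminal.

\medskip\noindent
{\bf Step 1.}
We extend $Y\times\G_m$ over the special fiber. Let $E_1,\dots,E_p$ be
the exceptional divisors of $f$. The divisors $E_i\times\G_m$ have
discrepancy $\le0$ over $\cX$. By (a) in \S5.1, there is a
$\Q$-factorial subcrepant model $\cT\to\cX$ which extracts exactly
these divisors. Over $\tau\ne0$, it is isomorphic to $Y\times\G_m$ in
codimension one.

Let $H$ be an $f$-ample divisor on $Y$. Take the closure in $\cT$ of
the strict transform of $H\times\G_m$, and let $G\colon\cY\to\cX$ be
its ample model. Then $\cY$ is $Y\times\G_m$ over $\tau\ne0$. Every
$G$-exceptional divisor is the closure of some $E_i\times\G_m$. So $G$
is a subcrepant model, and no $G$-exceptional divisor lies over
$\tau=0$.

\medskip\noindent
{\bf Step 2.}
We show that the special fiber is again a subcrepant model. Let
$Y_0\subset\cY$ be the Cartier divisor $\tau=0$. By Step 1, it is the
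strict transform of $X_0$ with multiplicity one. It has no embedded
components because $\cY$ is normal. So it is an integral scheme which
is birational to $X_0$.

Write $K_\cY+\Gamma=G^*K_\cX$, where $\Gamma\ge0$. Then
\[
 K_\cY+\Gamma+Y_0=G^*(K_\cX+X_0),
\]
so $(\cY,\Gamma+Y_0)$ is plt. Hence $Y_0$ is normal (\cite{KM},
Proposition 5.51). By adjunction, the pullback of $K_{X_0}$ to $Y_0$ is
$K_{Y_0}$ plus an effective divisor. Therefore $Y_0\to X_0$ is a
subcrepant model.

\medskip\noindent
{\bf Step 3.}
We have $(X_0,o)\cong(\cZ_b,\sigma(b))$ for some $b$. By Lemma
\ref{BoundedModels}, $Y_0\to X_0$ has a presentation at $o$ whose type
$(M',d)$ lies in a finite set depending only on $n$ and $\eps$.

The point $(x,\tau)\in X\times\G_m\subset\cX$ tends to $o$ as
$\tau\to0$, and the fiber of $G$ over it is $f^{-1}(x)$. By Lemma
\ref{Lifting}, this fiber is defined in $\PP^{M'}$ by equations of
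degree $d$. It remains to take $M$ larger than all of the finitely many
values of $M'$ and $d$.
\end{proof}

\begin{rem}
In Step 2, the variety $Y_0$ may be singular even if $Y$ is smooth, and
it may have more exceptional divisors than $Y$. This is why we work
with all subcrepant models. Note also that we never bound the divisor
$H$ of Step 1. The bounded polarization of $f^{-1}(x)$ is chosen on
$Y_0$. It need not come from an algebraic line bundle on $Y$.
\end{rem}

\end{document}
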